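\documentclass[twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bk}{\mathbf k}
\newcommand{\dx}{\partial_x}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Inviscid limit measures for the Benjamin--Ono equation:\\ infinite dimension, full support and analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sy constructed invariant measures for the periodic Benjamin--Ono equation as inviscid limits of stationary measures of a damped and randomly forced equation. He proved that they live on $C^\infty(\T)$ and are at least two-dimensional when all modes are forced, and he asked whether they are infinite-dimensional. We show that they are, even if the noise acts only on $\cos x$ and $\sin x$. Moreover, every such measure has full support, any finite number of Fourier coefficients or of conservation laws has a joint density, and almost every orbit is equidistributed in an infinite-dimensional torus. For analytic noise, almost every solution is analytic in a strip that does not shrink in time. The proofs rest on a path expansion for the shift operator in the eigenbasis of the Lax operator.
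\end{abstract}

\section{Introduction}

\subsection*{The problem and the main result}

The Benjamin--Ono (BO) equation
\begin{equation}\label{BO}
\partial_tu=H\dx^2u-\dx(u^2),\qquad x\in\T=\R/2\pi\mathbb Z,
\end{equation}
is a model for long internal waves. Here $H$ is the Fourier multiplier $-i\,\mathrm{sgn}$, and $u$ is real with zero mean. We write $U_t$ for the flow.

This flow has many invariant measures. The weighted Gaussian measures of Deng, Tzvetkov and Visciglia \cite{Den,DTV,TV} each live at a finite level of Sobolev regularity. G\'erard, Kappeler and Topalov \cite{GK,GKT} constructed global Birkhoff coordinates $(\zeta_n)_{n\ge1}$, each of which rotates at constant speed under $U_t$. Any rotation-invariant law on these coordinates therefore gives an invariant measure. In this way Tzvetkov \cite{Tzv} obtained invariant measures with full support in $H^s$ for every $s>-1/2$. Thus the existence of non-degenerate invariant measures is settled, as long as one is free to choose the law.

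We study measures that are selected by a weak viscosity and a weak random force, following the fluctuation-dissipation method of \cite{Kuk04,KS04}. Consider
\begin{equation}\label{BOB}
\partial_tu=H\dx^2u-\dx(u^2)+\alpha\dx^2u+\sqrt\alpha\,\eta,\qquad
\eta=\sum_{m\ne0}b_me_m(x)\dot W_m(t),
\end{equation}
where $\alpha\in(0,1)$, $e_m=\cos mx$ and $e_{-m}=\sin mx$ for $m\geq1$, and the $W_m$ are independent Brownian motions. We set $B_m=b_m^2+b_{-m}^2$ and always assume that $\sum_{m\geq1}m^sB_m<\infty$ for every $s$. An \emph{inviscid limit} is a weak limit in $H^3$ of stationary measures $\mu_{\alpha_k}$ of \eqref{BOB} with $\alpha_k\to0$.

Sy \cite{Sy} proved that inviscid limits exist, are invariant under $U_t$, are carried by $C^\infty(\T)$, have finite Sobolev moments, and have a Gaussian tail in $L^2$. Assuming $b_m\neq0$ for all $m$, he also showed that certain conservation laws, taken one at a time, have densities, and that compact sets of Hausdorff dimension less than $2$ are negligible. He left open whether the measures are infinite-dimensional. His normalization of the equation is turned into ours by $u\mapsto-\frac12u(-\,\cdot)$.

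We allow a very degenerate noise. Our only hypothesis is that
\begin{equation}\label{gcd}
\text{the set }K=\{m\geq1:\ b_mb_{-m}\neq0\}\text{ has greatest common divisor }1.
\end{equation}
For example, $K=\{1\}$ and $K=\{2,3\}$ are allowed.

Let $\Pi$ be the projection onto the Hardy space $L^2_+$ of functions with non-negative frequencies. The Lax operator $L_uh=-i\dx h-\Pi(uh)$ on $L^2_+$ has simple eigenvalues $\lambda_0<\lambda_1<\cdots$. Its \emph{gaps}
\[
\gamma_n=\lambda_n-\lambda_{n-1}-1=|\zeta_n|^2,\qquad n\geq1,
\]
are conserved. So are the polynomial functionals (see \cite{NS,GK})
\[
\cE_k(u)=\ip{L_u^k\Pi u}{\Pi u}=\tfrac12\|u\|_{k/2}^2+\text{terms of degree at least }3,\qquad k\geq0 .
\]
Our first step is to show that the nonlinearity carries the noise to every gap.

\begin{lem}\label{key}
Under \eqref{gcd}, every inviscid limit $\mu$ satisfies $\mu(\gamma_n>0\text{ for all }n\geq1)=1$.
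\end{lem}

The main result collects Theorems \ref{thm:ac}, \ref{thm:angles}, \ref{thm:fourier}, \ref{thm:support} and \ref{thm:analytic}.

\begin{thm}\label{main}
Assume \eqref{gcd} and let $\mu$ be any inviscid limit.
\begin{enumerate}
\item Every subset of $L^2$ of finite Hausdorff dimension is $\mu$-negligible.
\item For every $N\geq1$, each of the vectors
\[
(\cE_0,\dots,\cE_{N-1})\in\R^N,\qquad(\zeta_1,\dots,\zeta_N)\in\C^N,\qquad(\hat u(1),\dots,\hat u(N))\in\C^N
\]
has a density under $\mu$.
\item The angles $\arg\zeta_n$ are independent, uniform, and independent of the gaps. For $\mu$-almost every $u$, the orbit $U_tu$ is equidistributed in the infinite-dimensional torus $\{v:\gamma_n(v)=\gamma_n(u)\ \forall n\}$.
\item For every $s\geq0$, every non-empty open subset of the space $\dot H^s$ of real zero-mean $H^s$ functions has positive measure.
\item Suppose that $\sum_me^{\sigma_0m}B_m<\infty$ for some $\sigma_0>0$. Then $\int\sum_ne^{\sigma n}\gamma_n\,d\mu<\infty$ for some $\sigma>0$, and for $\mu$-almost every $u$ there are $C,r>0$ such that
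\[
\sup_{t\in\R}|\widehat{U_tu}(m)|\leq Ce^{-r|m|}\qquad\text{for all }m.
\]
\end{enumerate}
\end{thm}

Item 1 answers the question of \cite{Sy}. Item 2 passes from one conservation law to any finite number of them, and item 5 passes from smooth to analytic functions. The simplest noise already has all these properties.

\begin{cor}
Let $\eta=\dot W_1\cos x+\dot W_{-1}\sin x$. Then every inviscid limit is an invariant measure of \eqref{BO} that is carried by real-analytic functions, charges every non-empty open set of smooth zero-mean functions, and vanishes on all sets of finite Hausdorff dimension.
\end{cor}

If all forced frequencies are multiples of some $d\geq2$, the solutions of \eqref{BOB} starting at $0$ are $2\pi/d$-periodic. Items 2 and 4 then fail for the measures built from them. So \eqref{gcd} is necessary and sufficient among noises for which $b_m$ and $b_{-m}$ vanish together. We do not treat noises that force only one of $\cos mx$, $\sin mx$ at each frequency, and we do not prove that the inviscid limit is unique.

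The closest earlier result is that of Kuksin and Piatnitski \cite{KP} on the damped-driven KdV equation; see also \cite{Kuk10}. They proved that the limiting actions do not vanish and that the angles are uniform, by deriving non-resonance from an estimate of Krylov. We follow this plan for item 3. Their argument requires every mode to be forced, as well as polynomial bounds on the derivatives of the Birkhoff map. Infinite-dimensionality of inviscid limits is known for the 2D Euler and SQG equations \cite{Kuk08,KS12,FS}, again with non-degenerate noise. The use of balance relations to obtain densities comes from \cite{Kuk08,Shi,KS12}. We know of no earlier proof of the properties in Theorem \ref{main} for the inviscid limit of a nonlinear PDE forced on finitely many modes.

On the deterministic side, the matrix $M$ used below was introduced in \cite{GK}, where a determinant formula equivalent to \eqref{trace} is given for finite-gap potentials. The case $m=1$ of \eqref{trace} appears in \cite{GKT}. Gassot \cite{Gas} used that case, together with weighted sums of gaps, to study BO with damping on the first mode, and observed that such a term opens neighbouring gaps. Uniform-in-time analyticity for small data is proved in \cite{Wang} by a different method.

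The difficulty with a degenerate noise is that, at a given point $u$, it may move the gaps in only two directions. Since $\mu$ is invariant, however, it is enough to have non-degeneracy along each orbit. The relevant quantities are almost periodic series indexed by paths. In each series we find one term whose frequency is strictly smaller than all the others, so no resonance can cancel it. The same expansion shows that the averaged viscosity has a sign, and this leads to items 4 and 5.

\subsection*{Notation}

We set $\ip fg=\frac1{2\pi}\int_\T f\bar g$, $\|f\|^2=\ip ff$, $\hat f(m)=\ip f{e^{imx}}$, $\|u\|_s^2=\sum_{m\ne0}|m|^{2s}|\hat u(m)|^2$ and $\dot C^\infty=\bigcap_s\dot H^s$. The first and second derivatives of a functional $F$ at $u$ in the direction $v$ are $F'(u,v)$ and $F''(u,v)$. We put
\[
\G F(u)=F'(u,\dx^2u)+\frac12\sum_{m\neq0}b_m^2F''(u,e_m),\qquad
\Gamma(F)(u)=\sum_{m\ne0}b_m^2F'(u,e_m)^2,
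\]
so that $\G(g\circ F)=g'(F)\G F+\frac12g''(F)\Gamma(F)$. From Section \ref{sec:balance} on, \eqref{gcd} is assumed, $\mu=\lim\mu_{\alpha_k}$ is a fixed inviscid limit, and $\E$ denotes the integral against $\mu$.

\subsection*{Results taken from the literature}

\paragraph{The viscous problem \cite[Sections 3--6]{Sy}.}
Equation \eqref{BOB} is globally well-posed, with continuous paths, in $\dot H^s$ for every integer $s\geq2$. For all $s,p\geq1$, the integral $\int(\|u\|_s^2+\|u\|^p)\,d\mu_\alpha$ is bounded uniformly over $\alpha$ and over all stationary measures $\mu_\alpha$. Every inviscid limit is invariant under $U_t$ and satisfies $\E e^{2c\|u\|^2}<\infty$ for some $c>0$.

By interpolation, all moments of all Sobolev norms are then uniformly bounded, and the $\mu_\alpha$ are tight in every $\dot H^s$. Hence
\begin{equation}\label{conv}
\int G\,d\mu_{\alpha_k}\to\E G\quad\text{for every $G$ continuous and polynomially bounded on some $\dot H^s$.}
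\end{equation}

\paragraph{The Lax operator \cite[Sections 2--3]{GK}.}
Each $\lambda_n$ is Lipschitz on bounded subsets of $L^2$, and for $u\in\dot H^0$,
\begin{equation}\label{tau}
\gamma_n\geq0,\qquad\tau_n:=n-\lambda_n=\sum_{k>n}\gamma_k,\qquad\|u\|^2=2\sum_{n\geq1}n\gamma_n .
\end{equation}
Let $S$ be multiplication by $e^{ix}$ on $L^2_+$. There is an orthonormal eigenbasis $(f_n)_{n\geq0}$ with $\ip{f_0}1>0$ and $\ip{f_{n+1}}{Sf_n}>0$. Set
\[
M_{kp}=\ip{S^*f_p}{f_k},\qquad X_k=-\ip u{Sf_k},\qquad Y_p=\ip{f_p}1,\qquad\rho_n=|f_n|^2 .
\]
Then
\begin{equation}\label{cauchy}
(\lambda_p-\lambda_k-1)M_{kp}=X_kY_p .
\end{equation}
For $n\geq1$, the conditions $\gamma_n=0$, $Y_n=0$ and $X_{n-1}=0$ are equivalent, and they imply $f_n=Sf_{n-1}$. One has
\begin{equation}\label{product}
\sum_{p\geq0}\frac{|Y_p|^2}{\lambda_p-z}=\frac1{\lambda_0-z}\prod_{p\geq1}\Big(1-\frac{\gamma_p}{\lambda_p-z}\Big).
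\end{equation}
Taking residues gives $|Y_0|^2=\prod_{p\geq1}(1-\frac{\gamma_p}{\lambda_p-\lambda_0})$ and, for $n\geq1$,
\[
|Y_n|^2=\kappa_n\gamma_n,\qquad\kappa_n=\frac1{\lambda_n-\lambda_0}\prod_{1\leq p\neq n}\Big(1-\frac{\gamma_p}{\lambda_p-\lambda_n}\Big).
\]

\paragraph{Birkhoff coordinates \cite[Theorem 1]{GK}, \cite[Proposition 5]{GKT}.}
Put $\zeta_n=\overline{Y_n}/\sqrt{\kappa_n}$. For $s\geq0$, the map $\Phi=(\zeta_n)_{n\geq1}$ is a homeomorphism from $\dot H^s$ onto the space of sequences with $\sum n^{2s+1}|\zeta_n|^2<\infty$. Both $\Phi$ and $\Phi^{-1}$ are bounded on bounded sets. The flow is given by $\zeta_n(U_tu)=e^{i\omega_nt}\zeta_n(u)$, where $\omega_n=n^2-2\sum_k\min(k,n)\gamma_k$.

For $\varphi=(\varphi_k)_{k\geq0}\in\T^\infty$, let $\theta_0=0$ and $\theta_n=\varphi_0+\dots+\varphi_{n-1}$. Define $R_\varphi$ by $\zeta_n(R_\varphi u)=e^{i\theta_n}\zeta_n(u)$, and let $\A G(u)=\int_{\T^\infty}G(R_\varphi u)\,d\varphi$ be the average for the Haar measure. By \eqref{tau},
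\begin{equation}\label{flow}
U_tu=R_{t\Omega}u,\qquad\Omega_k=1+2\lambda_k(u).
\end{equation}
The eigenbasis of $u(\cdot+y)$ is $e^{-iny}f_n(\cdot+y)$, so translation by $y$ equals $R_{(y,y,\dots)}$.

\paragraph{A density criterion \cite[Section 2]{BKR}, \cite[Section 1.5]{BKRS}.}
Let $\nu$ be a probability measure on $\R^d$ and let $A$ be a $\nu$-integrable field of non-negative symmetric matrices. If
\begin{equation}\label{BKR}
\Big|\int\sum_{i,j}A_{ij}\,\partial_i\partial_jg\,d\nu\Big|\leq C\sup|\nabla g|\qquad\text{for all }g\in C_c^\infty(\R^d),
\end{equation}
then the measure $(\det A)^{1/d}\nu$ is absolutely continuous.

\section{Deterministic estimates}

In this section $u\in\dot C^\infty$. The eigenvalues of $L_u$ are at distance at least $1$ from each other. So $\lambda_n(u+v)$ is holomorphic in the complex ball $\|v\|_{L^\infty}<1/2$, where it stays within $1/2$ of $\lambda_n(u)$; this holds for every $u\in\dot H^1$. By Cauchy's estimates, $\lambda_n$ is smooth on $\dot H^1$ with bounded derivatives of every positive order. Perturbation theory gives
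\begin{equation}\label{pert}
\tau_n'(u,v)=\ip v{\rho_n},\qquad\tau_n''(u,v)=2Q_n(v),\qquad Q_n(v):=\sum_{k\neq n}\frac{|\ip{vf_n}{f_k}|^2}{\lambda_k-\lambda_n},
\end{equation}
and $|Q_n(v)|\leq\|v\|_{L^\infty}^2$.

\subsection*{The path expansion}

The next lemma makes explicit some bounds of the kind found in \cite{GKT,Gas}. It is proved in the Appendix.

\begin{lem}\label{lem:spec}
For $n\geq1$, the numbers $|X_{n-1}|$ and $M_{n-1,n}$ depend only on the gaps, and
\begin{gather}
\|Sf_{n-1}-f_n\|^2\leq2\gamma_n,\label{shift}\\
|X_{n-1}|^2\geq\frac{n+\tau_0}{1+\tau_0}\,\gamma_n\geq\gamma_n,\label{Xlow}\\
\frac{e^{-\tau_0}}{n+\tau_0}\leq\kappa_n\leq1,\qquad|Y_0|^2\geq e^{-\tau_0}.\label{kappa}
\end{gather}
For every integer $j\geq0$ there is $C_j$ such that
\begin{equation}\label{Xdecay}
\sum_{n\geq0}(1+n)^{2j}|X_n|^2\leq C_j(1+\|u\|_{j+1})^{C_j}.
\end{equation}
\end{lem}

A \emph{path} of length $m\geq1$ from $k_0$ to $k_m$ is a sequence $\bk=(k_0,\dots,k_m)$ of non-negative integers. Its weight, occupation vector and frequency are
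\[
M_\bk=M_{k_0k_1}\cdots M_{k_{m-1}k_m},\qquad a_n(\bk)=\#\{i<m:k_i=n\},\qquad\Omega(\bk)=\sum_{i<m}(1+2\lambda_{k_i}).
\]
We write $|a|=\sum_na_n$, so that $|a(\bk)|=m$.

\begin{lem}\label{lem:path}
\begin{enumerate}
\item $M_{kp}\neq0$ if and only if either $p=k+1$, or $\gamma_{k+1}>0$ and $Y_p\neq0$.
\item Under $u\mapsto R_\varphi u$, the numbers $Y_p$, $M_{kp}$ and $M_\bk$ are multiplied respectively by
\[
e^{-i\theta_p},\qquad e^{i(\theta_{k+1}-\theta_p)},\qquad e^{i(\theta_{k_0}-\theta_{k_m})}e^{ia(\bk)\cdot\varphi}.
\]
\item The matrix $(|M_{kp}|)$ is bounded on $\ell^2$, and, summing over paths of length $m$,
\[
\ip{e^{-imx}f_p}{f_k}=\sum_{\bk:k\to p}M_\bk,\qquad\text{in particular}\qquad\hat\rho_n(m)=\sum_{\bk:n\to n}M_\bk .
\]
For every $j$ we have $\sum_{\bk:n\to n}|M_\bk|\leq C(1+n)^{-j}$, where $C$ depends only on $j$, $m$ and a bound for $\|u\|_{j+1}$.
\end{enumerate}
\end{lem}

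\begin{proof}
Assertion 1 follows from \eqref{cauchy} and $M_{k,k+1}>0$.

The rule for $Y_p$ is the definition of $R_\varphi$. If $\gamma_{k+1}=0$, then $M_{kp}=\delta_{p,k+1}$ and the rule for $M_{kp}$ is clear. Otherwise $X_k=\gamma_{k+1}M_{k,k+1}/Y_{k+1}$ is multiplied by $e^{i\theta_{k+1}}$, and we use \eqref{cauchy}. The rule for $M_\bk$ follows because $\theta_{k+1}=\theta_k+\varphi_k$.

For $p\neq k+1$ we have $|\lambda_p-\lambda_k-1|\geq1$, so $|M_{kp}|\leq|X_k||Y_p|$. Since $\|X\|_{\ell^2}\leq\|u\|$ and $\|Y\|_{\ell^2}=1$, the matrix $(|M_{kp}|)$ has norm at most $1+\|u\|$. The expansion is the formula for the matrix of $S^{*m}$. A path from $n$ to $n$ has a first step that is not of the form $k\to k+1$, and this step starts at $n+i$ for some $i<m$. Therefore
\[
\sum_{\bk:n\to n}|M_\bk|\leq(1+\|u\|)^{m-1}\sum_{i<m}|X_{n+i}|,
\]
and we conclude by \eqref{Xdecay}.
\end{proof}

\subsection*{Conservation laws}

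Define $P_2,P_3,\dots$ by the identity of formal series
\[
\exp\sum_{j\geq2}P_jy^j=1+\sum_{k\geq0}\cE_ky^{k+2}.
\]
Then $P_2=\cE_0=\frac12\|u\|^2$, and $P_{k+2}-\cE_k$ is a polynomial in $\cE_0,\dots,\cE_{k-1}$.

\begin{lem}\label{lem:grad}
For $j\geq2$ and every real trigonometric polynomial $v$ of zero mean,
\begin{equation}\label{gradP}
P_j'(u,v)=\sum_{n\geq0}\big((\lambda_n+1)^{j-1}-\lambda_n^{j-1}\big)\ip v{\rho_n}.
\end{equation}
In particular, for $m\geq1$,
\begin{equation}\label{trace}
\hat u(m)=\sum_{n\geq0}\hat\rho_n(m)=\sum_{\bk:\,k_0=k_m}M_\bk .
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{product} by $-z$ and let $y=1/z\to0^-$. As $L_u1=-\Pi u$, the left side has the asymptotic expansion $1+\sum_k\cE_ky^{k+2}$. The right side equals
\[
\frac1{1-y\lambda_0}\prod_{p\geq1}\frac{1-y(\lambda_{p-1}+1)}{1-y\lambda_p}.
\]
The gaps decay faster than any power by \eqref{Xlow} and \eqref{Xdecay}, so we may expand the logarithm term by term. This gives
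\[
jP_j=\lambda_0^j+\sum_{p\geq1}\big(\lambda_p^j-(\lambda_{p-1}+1)^j\big)
=\lim_{N\to\infty}\Big(\lambda_N^j-\sum_{n<N}\big((\lambda_n+1)^j-\lambda_n^j\big)\Big).
\]
Evaluate this at $u+tv$ and differentiate in $t$ using \eqref{pert}. By Lemma \ref{lem:path}(3), $\ip v{\rho_n}$ decays faster than any power of $n$, uniformly for $|t|\leq1$. So the derivatives converge uniformly, which proves \eqref{gradP}. Formula \eqref{trace} is the case $j=2$.
\end{proof}

We shall use the following fact twice. If an absolutely convergent series $\sum_\iota c_\iota e^{it\Omega_\iota}$ has a non-zero term whose frequency differs from that of every other non-zero term, then its sum is not identically zero. This is seen by taking a mean value in $t$.

\begin{lem}\label{lem:ell}
Suppose that $\gamma_n(u)>0$ for all $n$. Let $m\geq1$ and let $(c_n)_{n\geq0}$ be a non-zero sequence of polynomial growth. Then $t\mapsto\sum_nc_n\hat\rho_n(m)(U_tu)$ is not identically zero.
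\end{lem}

\begin{proof}
By \eqref{flow} and Lemma \ref{lem:path}, this function is the absolutely convergent series
\[
\sum_{\bk:\,k_0=k_m}c_{k_0}M_\bk e^{it\Omega(\bk)},
\]
and every $M_\bk$ is non-zero. Let $n$ be the least index with $c_n\neq0$. The path $(n,0,\dots,0,n)$ has strictly smaller frequency than every other closed path with $c_{k_0}\neq0$.
\end{proof}

\subsection*{The averaged drift}

For $n\geq0$ set
\[
\cN_n=2\sum_{1\leq m\leq n}mB_m\sum_{j=n-m+1}^{n+m}\gamma_j+\sum_{m>n}B_m .
\]
Suppose that positive weights $(w_n)_{n\geq1}$ satisfy $w_n\leq\varpi_mw_j$ whenever $|n-j|\leq m$. Exchanging the order of summation gives
\begin{equation}\label{weights}
\sum_{n\geq0}w_{n+1}\cN_n\leq\Lambda\Big(w_1+\sum_{j\geq1}w_j\gamma_j\Big),\qquad\Lambda=4\sum_{m\geq1}m^2\varpi_mB_m .
\end{equation}

\begin{prop}\label{prop:drift}
For every $n\geq0$ we have $\A\G\tau_n\leq-\min(\frac1{16},|X_n|^2)+\cN_n$.
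\end{prop}

\begin{proof}
By \eqref{pert}, $\G\tau_n=\ip{\dx^2u}{\rho_n}+\sum_{m\neq0}b_m^2Q_n(e_m)$.

\paragraph{1. The sign of the viscous term.}
Fix $m\geq1$. For $|a|=m$, let $C_a$ be the sum of $M_\bk$ over the closed paths with occupation vector $a$. Cyclic rotation permutes these paths and preserves their weights. Hence those starting at $n$ contribute $\frac{a_n}mC_a$. By \eqref{trace} and Lemma \ref{lem:path}, at the point $R_\varphi u$ we have
\begin{equation}\label{fourier}
\hat u(m)=\sum_{|a|=m}C_ae^{ia\cdot\varphi},\qquad\hat\rho_n(m)=\sum_{|a|=m}\frac{a_n}mC_ae^{ia\cdot\varphi}.
\end{equation}
As $0\leq a_n/m\leq1$, Parseval's identity gives $\A\big(\hat u(m)\overline{\hat\rho_n(m)}\big)\geq\A|\hat\rho_n(m)|^2$. Multiplying by $2m^2$ and summing over $m$, we get
\[
\A\ip{-\dx^2u}{\rho_n}\geq\A\|\dx\rho_n\|^2 .
\]

\paragraph{2. A lower bound for $\|\dx\rho_n\|$.}
Let $g=(1-\Pi)(uf_n)$. Then $-i\dx f_n=(\lambda_n+u)f_n-g$, and so
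\[
-i\dx\rho_n=f_n\bar g-\bar f_ng.
\]
The first term has only positive frequencies and the second only negative ones. Thus $\|\dx\rho_n\|^2=2\|f_ng\|^2$.

If $\|\dx\rho_n\|\leq1/4$, then $\|\rho_n-1\|_{L^\infty}\leq2\|\dx\rho_n\|\leq1/2$. In that case
\[
\|\dx\rho_n\|^2\geq\|g\|^2\geq|\hat g(-1)|^2=|X_n|^2.
\]
In all cases, $\|\dx\rho_n\|^2\geq\min(\frac1{16},|X_n|^2)$. The right side is invariant under $R_\varphi$.

\paragraph{3. The noise term.}
The modes $\pm m$ with $m>n$ contribute at most $B_m$. Let $1\leq m\leq n$. Translations are among the $R_\varphi$, so
\[
\A Q_n(e_m)=\A Q_n(e_{-m})=\tfrac14\A\big(Q_n(e^{imx})+Q_n(e^{-imx})\big).
\]
Put $d_+=\sum_{j=n+1}^{n+m}\gamma_j$ and $d_-=\sum_{j=n-m+1}^n\gamma_j$. Then $\lambda_{n\pm m}-\lambda_n=\pm(m+d_\pm)$, and \eqref{shift} gives
\[
\|e^{\pm imx}f_n-f_{n\pm m}\|^2\leq2md_\pm .
\]
Hence the terms with $k\neq n\pm m$ contribute at most $2md_\pm$ to $Q_n(e^{\pm imx})$. Also $|\ip{e^{-imx}f_n}{f_{n-m}}|^2\geq1-2md_-$. It follows that
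\[
Q_n(e^{imx})+Q_n(e^{-imx})\leq\frac1m-\frac{1-2md_-}{m+d_-}+2m(d_++d_-)\leq5m(d_++d_-).
\]
Summing over $m$ bounds the averaged noise term by $\cN_n$.
\end{proof}

\section{The balance relation and proof of Lemma \ref{key}}\label{sec:balance}

Call $F$ \emph{admissible} if it is of class $C^3$ on some $\dot H^s$, is polynomially bounded together with its first three derivatives, and satisfies $F\circ U_t=F$ on $\dot C^\infty$. The $\tau_n$, $\gamma_n$ and $P_j$ are admissible. So is any $C^3$ function of finitely many of them whose derivatives of orders $1,2,3$ are bounded.

\begin{prop}\label{prop:balance}
If $F$ is admissible, then $\E\,\G F=0$.
\end{prop}

\begin{proof}
A stationary solution of \eqref{BOB} has continuous paths in every $\dot H^s$, so It\^o's formula applies to $F$. Conservation of $F$ gives $F'(u,H\dx^2u-\dx(u^2))=0$, so the drift is $\alpha\G F$. The stochastic integral is a martingale by the moment bounds. Stationarity gives $\int\G F\,d\mu_\alpha=0$, and we pass to the limit by \eqref{conv}.
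\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
\textbf{1. The noise does not open a closed gap.}
Fix $n\geq1$. We have $\gamma_n\geq0$ and $|\gamma_n''(\cdot,e_m)|\leq4$. Taylor's formula then gives $\gamma_n'(u,e_m)^2\leq8\gamma_n$, so $\Gamma(\gamma_n)\leq C\gamma_n$.

Take $\chi\in C_c^\infty(\R)$ with $\chi'(0)=1$, and apply Proposition \ref{prop:balance} to $\varepsilon\chi(\gamma_n/\varepsilon)$:
\[
\E\Big(\chi'(\gamma_n/\varepsilon)\G\gamma_n+\frac1{2\varepsilon}\chi''(\gamma_n/\varepsilon)\Gamma(\gamma_n)\Big)=0 .
\]
The second term is bounded uniformly in $\varepsilon$ and tends to $0$ pointwise. Letting $\varepsilon\to0$, we obtain $\E(\mathbf 1_{\gamma_n=0}\,\G\gamma_n)=0$. At a zero of $\gamma_n$, the first derivative vanishes and the second is non-negative. So almost everywhere on $\{\gamma_n=0\}$ we have $\gamma_n''(u,v)=0$ for $v=e_{\pm m}$, $m\in K$.

For such $u$ and $v$, \eqref{kappa} gives $|Y_n(u+tv)|^2\leq\gamma_n(u+tv)=o(t^2)$. The derivative at $t=0$ of a smooth normalized eigenvector of $L_{u+tv}$ equal to $f_n$ at $t=0$ is
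\[
\sum_{k\neq n}\frac{\ip{vf_n}{f_k}}{\lambda_k-\lambda_n}f_k+\text{a multiple of }f_n .
\]
Its scalar product with $1$ must vanish, and $Y_n(u)=0$. Combining $v=e_m$ and $v=e_{-m}$, we find
\[
\Xi_{n,m}(u):=\sum_{k\neq n}\frac{Y_k\ip{e^{-imx}f_n}{f_k}}{\lambda_k-\lambda_n}=0 .
\]
The measure $\mu$ and the gaps are invariant. Using rational times and continuity, we conclude that for almost every $u$,
\begin{equation}\label{vanish}
\Xi_{n,m}(U_tu)=0\quad\text{for all $t\in\R$, all $m\in K$, and all $n$ with $\gamma_n(u)=0$.}
\end{equation}

\medskip\noindent\textbf{2. Property \eqref{vanish} forces all gaps to be open.}
Let $\gamma_n(u)=0$. By Lemma \ref{lem:path},
\[
e^{i\omega_nt}\,\Xi_{n,m}(U_tu)=\sum_{\bk:\,k_0\neq n,\ k_m=n}\frac{Y_{k_0}M_\bk}{\lambda_{k_0}-\lambda_n}\,e^{it\Omega(\bk)},
\]
and the series converges absolutely. Say that a path \emph{contributes} if $Y_{k_0}M_\bk\neq0$; Lemma \ref{lem:path}(1) tells us which paths do. Suppose that some gap of $u$ is closed. To contradict \eqref{vanish}, it suffices to find a closed gap $n$ and $m\in K$ such that exactly one contributing path has minimal frequency.

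\emph{Case $\gamma_1>0$.} Let $n\geq2$ be the first closed gap and take any $m\in K$. Since $Y_n=0$, every contributing path has $k_{m-1}=n-1$. The path $(0,\dots,0,n-1,n)$, with $m-1$ zeros, contributes. Every other contributing path has a larger frequency.

\emph{Case $\gamma_1=0$.} Let $l\geq2$ be the first open gap, with $l=\infty$ if there is none. By \eqref{gcd} there is $m\in K$ of the form $m=ql+n$ with $q\geq0$ and $1\leq n<l$; if $l=\infty$, we take any $m\in K$, $q=0$ and $n=m$. Then $\gamma_n=0$.

A contributing path does not start at a site $k$ with $1\leq k<l$, and it can enter such a site only from $k-1$. From a site $k\leq l-2$ it can only go to $k+1$. Hence $(k_0,\dots,k_{m-1})$ ends with the string $0,\dots,n-1$. The entries before that consist of complete strings $0,\dots,l-1$ and of sites $\geq l$.

The path with $q$ complete strings contributes, because $M_{l-1,0}\neq0$ when $l<\infty$. In any other contributing path, some of these strings are replaced by the same total number of sites $\geq l$. Its frequency is therefore strictly larger.
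\end{proof}

\section{Qualitative properties of the measure}

\subsection*{Densities of conservation laws and dimension}

\begin{thm}\label{thm:ac}
For every $d\geq1$, the vectors $(\tau_0,\dots,\tau_{d-1})$ and $(\cE_0,\dots,\cE_{d-1})$ have densities under $\mu$. Every subset of $L^2$ of finite Hausdorff dimension is $\mu$-negligible.
\end{thm}

\begin{proof}
The vectors $(\cE_0,\dots,\cE_{d-1})$ and $(P_2,\dots,P_{d+1})$ are related by a triangular polynomial diffeomorphism. So let $F$ be either $(\tau_0,\dots,\tau_{d-1})$ or $(P_2,\dots,P_{d+1})$, let $\nu$ be its law, and put
\[
\Sigma_{ij}(u)=\sum_{m\ne0}b_m^2F_i'(u,e_m)F_j'(u,e_m),\qquad A(y)=\E(\Sigma\mid F=y).
\]
Proposition \ref{prop:balance} applied to $g\circ F$ gives \eqref{BKR}, since each $\G F_i$ is integrable. It remains to show that $A$ is positive definite $\nu$-almost everywhere.

Let $u\in\dot C^\infty$ have all its gaps open, and let $\xi\in\R^d\setminus\{0\}$. By \eqref{pert} or \eqref{gradP},
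\[
(\xi\cdot F)'(u,v)=\sum_nc_n\ip v{\rho_n},
\]
where $(c_n)$ is real, has polynomial growth, and is constant along the orbit. This sequence is not zero. In the first case this is clear, and in the second $c_n$ is the value at $\lambda_n$ of a non-zero polynomial. For $m\in K$,
\begin{equation}\label{Gamma}
\xi\cdot\Sigma\xi\geq\min(b_m^2,b_{-m}^2)\Big|\sum_nc_n\hat\rho_n(m)\Big|^2 .
\end{equation}
By Lemmas \ref{key} and \ref{lem:ell}, the matrix $\tilde\Sigma(u)=\int_0^\infty e^{-t}\Sigma(U_tu)\,dt$ is positive definite almost surely. Since $\mu$ and $F$ are invariant, $A(y)=\E(\tilde\Sigma\mid F=y)$, which is positive definite for $\nu$-almost every $y$.

Finally, $(\tau_0,\dots,\tau_{d-1})$ is Lipschitz on bounded subsets of $L^2$. It therefore maps a set of Hausdorff dimension less than $d$ to a Lebesgue null set, and the last claim follows.
\end{proof}

\subsection*{The distribution of the angles}

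\begin{thm}\label{thm:angles}
The measure $\mu$ is invariant under every $R_\varphi$. Item 3 of Theorem \ref{main} holds, and $(\zeta_1,\dots,\zeta_N)$ has a density for every $N$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:ac}, for almost every $u$ the numbers $\Omega_k=1+2k-2\tau_k$ satisfy no non-trivial finite integer relation. Testing on characters shows that $t\mapsto t\Omega$ is then equidistributed in $\T^\infty$. By \eqref{flow},
\[
\frac1T\int_0^TG(U_tu)\,dt\longrightarrow\A G(u)\qquad(T\to\infty)
\]
for every continuous $G$ on $\dot H^s$. Integrating in $u$ for bounded $G$ gives $\E G=\E\A G$, which is the invariance under the $R_\varphi$.

By Lemma \ref{key}, the torus through almost every $u$ is infinite-dimensional and all the angles are defined. They are independent, uniform and independent of the gaps, because $\varphi\mapsto(\theta_n)_{n\geq1}$ preserves the Haar measure. Lastly, $\gamma_n=\tau_{n-1}-\tau_n$, so $(\gamma_1,\dots,\gamma_N)$ has a density. Hence so does $(\zeta_1,\dots,\zeta_N)$.
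\end{proof}

\subsection*{Densities of Fourier coefficients}

\begin{thm}\label{thm:fourier}
For every $N\geq1$, the vector $(\hat u(1),\dots,\hat u(N))$ has a density on $\C^N$ under $\mu$.
\end{thm}

\begin{proof}
Fix $u\in\dot C^\infty$ with all gaps open, and let $F_m(\varphi)=\widehat{R_\varphi u}(m)$. By Theorem \ref{thm:angles}, it suffices to show that $(F_1,\dots,F_N)$ has a density under the Haar measure. Let $\mathcal J(\varphi)$ be the Jacobian determinant of $(F_1,\dots,F_N,\bar F_1,\dots,\bar F_N)$ with respect to $\varphi_0,\dots,\varphi_{2N-1}$. By the inverse function theorem and Fubini's theorem, it is enough to prove that $\mathcal J\neq0$ almost everywhere.

\paragraph{1. Minors.}
For a set $I$ of $N$ indices, let $D_I=\det(\partial_{\varphi_n}F_m)_{m\leq N,\,n\in I}$. By \eqref{fourier}, each frequency $a$ of $D_I$ has non-negative entries, satisfies $|a|=N(N+1)/2$, and has $a_n\geq1$ for all $n\in I$. We claim that $D_I$ has a non-zero Fourier coefficient at some frequency supported in $I$.

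Let $M_I$ be the principal submatrix of $M$ indexed by $I$, and let $Z=\mathrm{diag}(z_n)_{n\in I}$ with $z_n=e^{i\varphi_n}$. By \eqref{trace}, the part of $D_I$ with frequencies supported in $I$ is $i^N\prod_{n\in I}z_n$ times the Jacobian in $z$ of the polynomials $\mathrm{tr}(ZM_I)^m$, $1\leq m\leq N$. This Jacobian is a non-zero polynomial if these polynomials are algebraically independent. By Newton's identities, we may replace them by
\[
q_m(z)=\sum_{E\subset I,\ |E|=m}\det M_E\prod_{n\in E}z_n,\qquad1\leq m\leq N.
\]
By \eqref{cauchy}, $M_E$ is a Cauchy matrix multiplied on both sides by invertible diagonal matrices, so $\det M_E\neq0$. (Non-vanishing principal minors play the same role in \cite{Fri}.) If $I=\{n_1<\dots<n_N\}$, the lexicographic leading monomial of $q_m$ is therefore $z_{n_1}\cdots z_{n_m}$. Distinct products of the $q_m$ have distinct leading monomials, and the claim follows.

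\paragraph{2. $\mathcal J$ is not identically zero.}
Let $I=\{0,\dots,N-1\}$ and $I'=\{N,\dots,2N-1\}$. Choose frequencies $a$ of $D_I$ and $a'$ of $D_{I'}$ as in the claim. Laplace's expansion reads $\mathcal J=\sum_E\pm D_E\overline{D_{E^c}}$, where $E$ runs over the $N$-element subsets of $I\cup I'$.

Suppose that $\tilde a-\tilde a'=a-a'$, where $\tilde a$ is a frequency of $D_E$ and $\tilde a'$ is a frequency of $D_{E^c}$. Then $\tilde a\geq a$ entrywise and $|\tilde a|=|a|$. So $\tilde a=a$, $\tilde a'=a'$ and $E=I$. Thus the Fourier coefficient of $\mathcal J$ at $a-a'$ is not zero.

\paragraph{3. The zero set.}
The function $\mathcal J$ is continuous, and it is a trigonometric polynomial in $\varphi_0,\dots,\varphi_n$ when the other variables are fixed. So, up to a null set, $\{\mathcal J=0\}$ does not depend on $\varphi_0,\dots,\varphi_n$, whatever $n$. By Kolmogorov's zero-one law its measure is $0$ or $1$. Its complement is open and non-empty, so the measure is $0$.
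\end{proof}

\subsection*{The support of the measure}

The next proof adapts Hopf's barrier argument for the strong maximum principle.

\begin{thm}\label{thm:support}
For every $s\geq0$, the support of $\mu$ in $\dot H^s$ is the whole space.
\end{thm}

\begin{proof}
By density we may assume that $s\geq3$ is an integer. Let $w_n=n^{2s+1}$, $u^*\in\dot H^s$ and $\varepsilon\in(0,1)$. We shall prove that
\begin{equation}\label{goal}
\mu\Big(\sum_nw_n|\gamma_n-\gamma_n(u^*)|<4\varepsilon\Big)>0 .
\end{equation}
This is enough. Indeed, the support is closed and invariant under the $R_\varphi$. Rotating a point of the support that satisfies the inequality in \eqref{goal}, we get a point $v$ of the support with $\sum w_n|\zeta_n(v)-\zeta_n(u^*)|^2<4\varepsilon$. Now let $\varepsilon\to0$ and use the continuity of $\Phi^{-1}$.

\paragraph{1. The barrier.}
By \eqref{Xlow} and \eqref{Xdecay}, $\sum w_n\gamma_n$ is integrable. Choose $N$, and then $\gamma_1^*,\dots,\gamma_N^*>0$, such that
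\[
\sum_{n>N}w_n\gamma_n(u^*)<\varepsilon,\qquad\mu\Big(\sum_{n>N}w_n\gamma_n<\frac\varepsilon2\Big)>0,\qquad\sum_{n\leq N}w_n|\gamma_n^*-\gamma_n(u^*)|<\varepsilon .
\]
Set $\psi_n(y)=\delta(y/\gamma_n^*+\gamma_n^*/y-2)\geq0$, with $\psi_n(0)=\infty$, and
\[
\Psi=\sum_{n\leq N}\psi_n(\gamma_n)+\sum_{n>N}w_n\gamma_n,\qquad V=\Big\{\sum_{n\leq N}w_n|\gamma_n-\gamma_n^*|<\varepsilon\Big\}.
\]
By Lemma \ref{key} we can fix $\delta>0$ so small that $\mu(\Psi<\varepsilon)>0$. The set $V\cap\{\Psi<\varepsilon\}$ is contained in the event in \eqref{goal}. We suppose that it is negligible and derive a contradiction.

Let $\Delta_N=w_{N+1}$ and $\Delta_n=w_{n+1}-w_n$ for $n>N$. For $\ell\geq N$, define
\[
\Psi_\ell=\sum_{n\leq N}\psi_n(\gamma_n)+\sum_{n=N}^\ell\Delta_n\tau_n .
\]
Then $\Psi_\ell$ increases to $\Psi$. On $\{\Psi_\ell\leq\varepsilon\}$, the gaps $\gamma_1,\dots,\gamma_N$ stay in a compact subset of $(0,\infty)$ and $\tau_N\leq1$, so $\tau_0$ is bounded. These bounds, and the constants below, do not depend on $\ell$.

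\paragraph{2. The drift.}
On $\{\Psi_\ell<\varepsilon\}$, \eqref{pert} gives $|\G\psi_n(\gamma_n)|\leq C(1+\|u\|_3)$ for $n\leq N$. We also have $0\leq\Delta_n\leq w_{n+1}$. Proposition \ref{prop:drift} and \eqref{weights}, with $\varpi_m=(1+m)^{2s+1}$, yield
\[
\A\G\Psi_\ell\leq\Theta:=C\Big(1+\A\|u\|_3+\sum_nw_n\gamma_n\Big)\qquad\text{on }\{\Psi_\ell<\varepsilon\}.
\]
The function $\Theta$ is integrable. It is bounded on $\{\Psi<\varepsilon\}$, because $\Phi^{-1}$ is bounded on bounded sets.

\paragraph{3. The diffusion.}
On $\{\Psi_\ell<\varepsilon\}$ we have $\Psi_\ell'(u,v)=\sum_{n\leq\ell}c_n\ip v{\rho_n}$, where
\[
c_0=\psi_1'(\gamma_1),\qquad c_n=\psi_{n+1}'(\gamma_{n+1})-\psi_n'(\gamma_n)\quad(1\leq n<N).
\]
These $N$ coefficients vanish simultaneously only if $\gamma_n=\gamma_n^*$ for all $n\leq N$. By compactness, $\sum_{n<N}c_n^2$ is bounded away from zero outside $V$.

Fix $m\in K$. The only closed path of length $m$ that visits no site but $n$ has weight $M_{nn}^m$. So Parseval's identity gives
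\[
\A\Big|\sum_nc_n\hat\rho_n(m)\Big|^2\geq\sum_{n<N}c_n^2|M_{nn}|^{2m}.
\]
For $n<N$, the number $|M_{nn}|=|X_n||Y_n|$ is bounded away from zero by \eqref{Xlow} and \eqref{kappa}. As in \eqref{Gamma}, we conclude that $\A\Gamma(\Psi_\ell)\geq c_*>0$ on $\{\Psi_\ell<\varepsilon\}\setminus V$.

\paragraph{4. Conclusion.}
Let $g(y)=\max(\varepsilon-y,0)^p$ with $p\geq4$. For $y\geq0$ we have $g'\leq0$ and $g''\geq(p-1)|g'|$. The functional $g(\Psi_\ell)$ is admissible by Step 1. By Proposition \ref{prop:balance} and Theorem \ref{thm:angles},
\[
0=\E\Big(g'(\Psi_\ell)\A\G\Psi_\ell+\frac12g''(\Psi_\ell)\A\Gamma(\Psi_\ell)\Big)
\geq\E\Big(|g'(\Psi_\ell)|\Big(\frac{(p-1)c_*}2\mathbf 1_{V^c}-\Theta\Big)\Big).
\]
Let $\ell\to\infty$ by dominated convergence. As $V\cap\{\Psi<\varepsilon\}$ is negligible, we obtain
\[
\E\Big(|g'(\Psi)|\Big(\frac{(p-1)c_*}2-\Theta\Big)\Big)\leq0.
\]
This is false for large $p$, because $\{\Psi<\varepsilon\}$ has positive measure and $\Theta$ is bounded on it.
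\end{proof}

\subsection*{Analyticity}

\begin{thm}\label{thm:analytic}
If $\sum_me^{\sigma_0m}B_m<\infty$ for some $\sigma_0>0$, then the conclusions of item 5 of Theorem \ref{main} hold.
\end{thm}

\begin{proof}
\textbf{1. Exponential decay of the gaps.}
Propositions \ref{prop:balance} and \ref{prop:drift} and Theorem \ref{thm:angles} give
\[
\E\min(\tfrac1{16},|X_n|^2)\leq\E\,\cN_n .
\]
Let $\Lambda$ be as in \eqref{weights} with $\varpi_m=e^{\sigma_0m/2}$, and put $\delta=1/(16\Lambda)$.

Suppose that $n\geq2/\delta$ and $\|u\|^2\leq\delta n$. By \eqref{tau}, $\gamma_{n+1}\leq\delta/2$ and $1+\tau_0\leq\delta n$. Then \eqref{Xlow} gives $\gamma_{n+1}\leq\delta|X_n|^2$. So on this event
\[
\gamma_{n+1}\leq8\delta\min(\tfrac1{16},|X_n|^2).
\]
On the event $\|u\|^2>\delta n$ we use $\gamma_{n+1}\leq\|u\|^2$ and $\E e^{2c\|u\|^2}<\infty$. After enlarging the constant to cover $n<2/\delta$, we get
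\[
\E\gamma_{n+1}\leq8\delta\,\E\,\cN_n+Ce^{-c\delta n}\qquad\text{for all }n\geq0 .
\]
Fix $0<\sigma<\min(\sigma_0/2,c\delta)$ and let $w_n=\min(e^{\sigma n},R)$. The quantity $m_R=\E\sum_nw_n\gamma_n$ is finite. Multiplying the last inequality by $w_{n+1}$, summing, and using \eqref{weights}, we find $m_R\leq\frac12m_R+C'$ with $C'$ independent of $R$. Letting $R\to\infty$ gives $\E\sum_ne^{\sigma n}\gamma_n<\infty$.

\medskip\noindent\textbf{2. From the gaps to the Fourier coefficients.}
Fix $u\in\dot C^\infty$ with $\sum e^{\sigma n}\gamma_n<\infty$. Let $\mathcal X\subset\ell^2$ be the Hilbert space with squared norm $\sum_ne^{\sigma n/2}|h_n|^2$. Write the matrix $M$ of the potential $R_\varphi u$ as
\[
M(\varphi)=J+E(\varphi),\qquad J_{kp}=\delta_{p,k+1}.
\]
On $\mathcal X$, the operator $J$ has norm $e^{-\sigma/4}$. By \eqref{shift}, $\sum_p|E_{kp}|^2\leq2\gamma_{k+1}$, so $E(\varphi)$ is Hilbert--Schmidt on $\mathcal X$. By Lemma \ref{lem:path}(2) and dominated convergence, it is norm continuous in $\varphi$.

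The spectrum of $M(\varphi)$ in $\{|z|>e^{-\sigma/4}\}$ thus consists of isolated eigenvalues. They are eigenvalues of $S^*$ on $L^2_+$, so they have modulus less than $1$, because $S^{*m}\to0$ strongly. Hence $M(\varphi)$ has spectral radius less than $1$ on $\mathcal X$. Some power of it has norm less than $1/2$, and this persists in a neighbourhood of $\varphi$. By compactness of $\T^\infty$, there are $C,r>0$ with
\[
\|M(\varphi)^m\|_{\mathcal X\to\mathcal X}\leq Ce^{-rm}\qquad\text{for all $\varphi$ and $m$.}
\]
The coordinates of $\Pi R_\varphi u$ in its own eigenbasis have moduli $|\lambda_nY_n|$. Since $|Y_n|^2\leq\gamma_n$ for $n\geq1$, they form a bounded family in $\mathcal X$. Finally, for $m\geq1$,
\[
|\widehat{R_\varphi u}(m)|=|\ip{S^{*m}\Pi R_\varphi u}1|\leq C'e^{-rm}.
\]
By \eqref{flow}, this bound holds along the whole orbit.
\end{proof}

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:spec}}

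Fix $n\geq1$. For $z\in[\lambda_{n-1}+1,\lambda_n]$ define
\[
G(z)=\frac1{z-\lambda_0}\prod_{1\leq p\neq n}\Big(1-\frac{\gamma_p}{\lambda_p-z}\Big)
=\frac1{z-\lambda_{n-1}}\prod_{p=0}^{n-2}\Big(1-\frac1{z-\lambda_p}\Big)\prod_{p>n}\frac{\lambda_{p-1}+1-z}{\lambda_p-z}.
\]
All factors in the last expression lie in $(0,1]$, so $\kappa_n=G(\lambda_n)\leq1$. In the product defining $\kappa_n$, the factors with $p<n$ are at least $1$. Those with $p>n$ are at least $(1+\gamma_p)^{-1}\geq e^{-\gamma_p}$, and the same is true of the factors of $|Y_0|^2$. Since $\lambda_n-\lambda_0\leq n+\tau_0$, this proves \eqref{kappa}.

If $\gamma_n=0$, then $X_{n-1}=0$ and $M_{n-1,n}=1$, and \eqref{shift} and \eqref{Xlow} are trivial. Suppose that $\gamma_n>0$. The right side of \eqref{product} equals $\frac{z-\lambda_{n-1}-1}{\lambda_n-z}G(z)$. We differentiate it at $z=\lambda_{n-1}+1$, and use \eqref{cauchy} together with $\sum_p|M_{n-1,p}|^2=\|Sf_{n-1}\|^2=1$. This gives
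\[
\frac1{|X_{n-1}|^2}=\sum_p\frac{|Y_p|^2}{(\lambda_p-\lambda_{n-1}-1)^2}=\frac{G(\lambda_{n-1}+1)}{\gamma_n},\qquad
M_{n-1,n}^2=\frac{|X_{n-1}|^2|Y_n|^2}{\gamma_n^2}=\frac{G(\lambda_n)}{G(\lambda_{n-1}+1)} .
\]
Both quantities depend only on the gaps. As $\lambda_{n-1}-\lambda_p\leq n-1-p+\tau_0$, we have
\[
G(\lambda_{n-1}+1)\leq\prod_{j=1}^{n-1}\frac{j+\tau_0}{j+1+\tau_0}=\frac{1+\tau_0}{n+\tau_0},
\]
which is \eqref{Xlow}.

In the second expression for $G$, the first factor has logarithmic derivative at least $-1$, and the finite product is non-decreasing. The infinite product has logarithmic derivative
\[
\sum_{p>n}\Big(\frac1{\lambda_p-z}-\frac1{\lambda_{p-1}+1-z}\Big)\geq\sum_{p>n}\Big(\frac1{\lambda_p+1-z}-\frac1{\lambda_{p-1}+1-z}\Big)=-\frac1{\lambda_n+1-z}\geq-1 .
\]
So $(\log G)'\geq-2$ on an interval of length $\gamma_n$, and $M_{n-1,n}\geq e^{-\gamma_n}$. Therefore
\[
\|Sf_{n-1}-f_n\|^2=2(1-M_{n-1,n})\leq2\gamma_n .
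\]

Finally, $X_n=-\ip{S^*\Pi u}{f_n}$ and $1+n\leq\lambda_n+1+\tau_0$. Hence the sum in \eqref{Xdecay} is at most $\|(L_u+1+\tau_0)^jS^*\Pi u\|^2$. This is polynomially bounded in $\|u\|_{j+1}$, by the Leibniz rule and $\tau_0\leq\|u\|^2/2$. \qed

\end{document}
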